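\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
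\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[A Rado theorem for generalised Fermat systems]{A Rado theorem for systems of generalised Fermat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which systems $\sum_j a_{ij}P_j(x_j)=b_i$, with the $P_j$ arbitrary non-constant rational polynomials, are partition regular over all large prime fields. There is no restriction on the number of equations or of variables. In particular, a non-degenerate linear system that satisfies Rado's columns condition remains partition regular over $\fp$ when each variable is raised to a power of its own. These results follow from a general theorem: a polynomial system of finite complexity is partition regular over $\fp$ if and only if an explicit linear system in vector unknowns satisfies a columns condition, and in that case a positive proportion of its solutions are monochromatic. We also prove the corresponding density theorem.
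\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about monochromatic solutions, in the field $\fp$ of large prime order, to systems of generalised Fermat equations
\begin{equation}\label{fermat}
\sum_{j=1}^n a_{ij}x_j^{d_j}=0\qquad(i=1,\dots,l),
\end{equation}
and more generally to systems
\begin{equation}\label{separated}
\sum_{j=1}^n a_{ij}P_j(x_j)=b_i\qquad(i=1,\dots,l).
\end{equation}
Here $A=(a_{ij})$ and $(b_i)$ are rational, $d_j\in\N$, and the $P_j$ are non-constant rational polynomials. A solution is \emph{trivial} if all the $x_j$ are equal. We call a system \emph{partition regular} if, for each $r$ and all sufficiently large $p$, every $r$-colouring of $\fp$ has a non-trivial monochromatic solution.

Lindqvist \cite{Lin}, answering questions of Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{CGS}, proved that $x^\alpha+y^\beta=z^\gamma$ is partition regular. This is a non-linear counterpart of Schur's theorem, and it leads one to ask for the counterparts of the theorems of Rado and Szemer\'edi.

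\begin{question}
Which systems \eqref{fermat} and \eqref{separated} are partition regular?
\end{question}
\begin{question}
Which of them have solutions in every dense subset of $\fp$?
\end{question}

We answer both questions. Recall that a matrix satisfies Rado's \emph{columns condition} \cite{Rado} if its columns can be divided into an ordered sequence of classes so that the sum of each class lies in the span of the columns of the earlier classes. Equivalently, there is a finite list of vectors in its kernel such that, in each coordinate, the first non-zero entry exists and equals $1$.

Say that $A$ is \emph{non-degenerate} if $n\ge3$ and every non-zero vector in its row space has at least three non-zero entries. Degenerate systems reduce to smaller ones, as we explain in \S\ref{sec:fermat}. Let $A^{[k]}$ be any matrix whose kernel is the span of the vectors $(u_1^k,\dots,u_n^k)$ with $Au=0$.

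\begin{thm}\label{thm:fermat}
Let $A$ be non-degenerate. Then \eqref{fermat} is partition regular if and only if there are non-zero rationals $\kappa_1,\kappa_2,\dots$ such that
\[ A^{[k]}\diag(\kappa_{kd_1},\dots,\kappa_{kd_n})\]
satisfies the columns condition for each $k=1,\dots,n-2$. In that case, for large $p$, every $r$-colouring of $\fp$ has at least $c_rp^{n-\rank A}$ monochromatic solutions, where $c_r>0$ depends only on $r$ and the system.
\end{thm}

\begin{cor}\label{cor:rado}
If $A$ is non-degenerate and satisfies the columns condition, then \eqref{fermat} is partition regular for every choice of $d_1,\dots,d_n$.
\end{cor}

The matrix $A=(1,1,-1)$ gives Lindqvist's theorem. Other matrices give versions of the theorems of van der Waerden, Brauer and Folkman with arbitrary exponents. For instance, there are $\gg p^2$ monochromatic tuples for which $x_1^{d_1},\dots,x_n^{d_n}$ is an arithmetic progression.

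The conditions with $k\ge2$ cannot be omitted. For $c\in\Q\setminus\{0\}$, consider the system which says that
\begin{equation}\label{example}
x_1,\quad x_2,\quad x_3^2,\quad x_4^2,\quad cx_5^4\qquad\text{is an arithmetic progression.}
\end{equation}
The condition with $k=1$ can be met for every $c$, but the system is partition regular precisely when $c\in\{1,-2,-3,-\frac12,-\frac13,\frac23,\frac32\}$.

We turn to the general result. Let $N\ge2$, divide $\{1,\dots,N\}$ into blocks $B_1,\dots,B_n$, and put $\bx_j=(x_i)_{i\in B_j}$. Given non-constant $P_j\in\Q[\bx_j]$ and $Q_j\in\Q[t_1,\dots,t_m]$, consider the system
\begin{equation}\label{general}
P_j(\bx_j)=Q_j(t)\qquad(j=1,\dots,n).
\end{equation}
The words \emph{monochromatic} and \emph{trivial} refer only to the $x_i$, and not to the parameters $t$.

\begin{defn}
The system \eqref{general} has \emph{complexity at most} $s\ge1$ if for every $\eps>0$ there is $\delta>0$ such that, for all large $p$,
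\[ \Big|\E_{t\in\fp^m}\prod_{j=1}^nf_j(Q_j(t))\Big|\le\eps\]
whenever $|f_j|\le1$ for all $j$ and the Gowers norm $\|f_j\|_{U^{s+1}}$ is at most $\delta$ for some $j$.
\end{defn}

This puts no condition on the $P_j$, and there are two standard cases in which it holds. If the $Q_j$ are affine, with pairwise linearly independent linear parts, one can take $s=\max(n-2,1)$, by the Cauchy--Schwarz inequality \cite[Theorem 2.3]{GW}. If $Q_j=t_1+q_j(t_2)$, with $q_i-q_j$ non-constant for $i\ne j$, then some $s$ works, by PET induction \cite{BL}; see \cite[Proposition 2.2]{Pel}.

A \emph{relation} of \eqref{general} is a tuple $(R_1,\dots,R_N)$ of rational polynomials in one variable such that
\[ R_1(x_1)+\dots+R_N(x_N)=0\]
for all complex solutions. We will see that the $R_i$ have degree at most $D_0=s\max_j\deg P_j$. In every relation, replace each power $x_i^k$ with $k\ge1$ by a new unknown $y_{i,k}$. The resulting linear equations in the vectors $y_i\in\Q^{D_0}$ define an affine subspace $S\subset(\Q^{D_0})^N$, which we call the \emph{linearisation}.

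\begin{defn}
An affine subspace $S\subset(\Q^D)^N$ satisfies the \emph{vector columns condition} if the following both hold.
\begin{enumerate}
\item[(C1)] $S$ contains a constant tuple $(y,\dots,y)$.
\item[(C2)] There is a finite list of elements of $S_0=S-S$ with this property: if one runs through their $i$th components, keeping each vector that is not in the span of the earlier ones, then one obtains an ordered basis of $\Q^D$ which does not depend on $i$.
\end{enumerate}
\end{defn}

For a linear subspace with $D=1$ this is Rado's condition.

\begin{thm}\label{thm:main}
For a system \eqref{general} of finite complexity the following are equivalent.
\begin{enumerate}[(i)]
\item For each $r$ there are infinitely many $p$ such that every $r$-colouring of $\fp$ has a non-trivial monochromatic solution.
\item The system is partition regular.
\item For each $r$ there is $c_r>0$ such that, for all large $p$, every $r$-colouring of $\fp$ has at least $c_rp^{N+m-n}$ monochromatic solutions.
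\item The linearisation satisfies the vector columns condition.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:density}
Let \eqref{general} have finite complexity. If $R_1+\dots+R_N=0$ for every relation, then for each $\delta>0$ there is $c_\delta>0$ such that, for large $p$, every $E\subset\fp$ with $|E|\ge\delta p$ admits at least $c_\delta p^{N+m-n}$ solutions with all $x_i\in E$. Otherwise there is, for every large $p$, a set $E$ of size $\gg p$ which admits no solution.
\end{thm}

For \eqref{separated} the condition in Theorem \ref{thm:density} says that every constant tuple is a solution. Taking degenerate systems into account as well, we obtain the following.

\begin{cor}\label{cor:decide}
There is an algorithm that decides whether an arbitrary system \eqref{separated} is partition regular. Such a system has a solution in every subset of $\fp$ of density at least $\delta$, for each $\delta>0$ and all large $p$, if and only if every constant tuple is a solution.
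\end{cor}

We also get a polynomial Szemer\'edi theorem for $\fp$ with arbitrary constant terms.

\begin{cor}\label{cor:prog}
Let $n\ge2$, and let $q_1,\dots,q_n\in\Q[y]$ have non-constant pairwise differences. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item For each $\delta>0$ and all large $p$, every subset of $\fp$ of density at least $\delta$ contains $x+q_1(y),\dots,x+q_n(y)$ for $\gg_\delta p^2$ pairs $(x,y)$.
\item There is an identity $\sum_jR_j(x+q_j(y))=0$ with $\sum_jR_j=1$.
\end{enumerate}
In particular (i) holds if the $q_j$ have a common complex root, whether or not they have one modulo $p$.
\end{cor}

Partition regularity of the Fermat equation itself was proved in \cite{CGS}. Since \cite{Lin}, Ackelsberg and Bergelson \cite{AB} have treated the equations $P(x)-P(y)=Q(z)$, including in small characteristic. Related density results are due to Chow, Lim and Mudgal \cite{CLM} and Vegnuti \cite{Veg}. Over the integers, Rado's criterion has been extended to diagonal equations \cite{CLP} and systems \cite{Cha} with a common exponent and many variables. The arguments of \cite{Lin,AB} are based on exponential sums, which do not control systems such as \eqref{example}.

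Our theorems do not cover all polynomial systems. In \eqref{fermat} a variable must carry the same exponent in every equation, and the pattern $x,y,x+y,xy$ of Green and Sanders \cite{GS} does not have finite complexity. The proof also gives no bound for how large $p$ must be.

The overall plan, with a regularity lemma, a counting lemma and a Ramsey lemma, comes from \cite{GS} and \cite{Lin}. Here the structured functions are nilsequences, and the main difficulty lies in the counting lemma. The distribution of a nilsequence along a polynomial pattern is hard to describe; see Leibman \cite{Lei}, and see Kuca \cite{Kuca} and Altman and Sawhney \cite{AS} for comparisons of particular polynomial patterns with linear ones. We do not describe it. We show instead that each nilsequence on $\fp$ has a companion in several variables whose distribution along the linearisation of \emph{any} polynomial pattern equals the distribution of the original along that pattern. Like Altman \cite{Alt}, we work with polynomials in the Lie algebra. The new steps are a normal form which is stable under polynomial substitutions, and the construction of the companion as a barycentre in the sense of Buser and Karcher \cite{BK} (see also \cite{Cla}). The Ramsey lemma is a version over $\Q$ of the Graham--Leeb--Rothschild theorem \cite{GLR}, and its proof is modelled on that of Spencer \cite{Spe}. Vector systems with one Rado system in each coordinate were studied by Robertson \cite{Rob}.

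After the preparations in \S\S\ref{sec:count}--\ref{sec:nil}, we state the three lemmas in \S\ref{sec:main} and deduce the positive halves of Theorems \ref{thm:main} and \ref{thm:density}. The lemmas are proved in \S\S\ref{sec:reg}--\ref{sec:ramsey}, the converse halves in \S\ref{sec:nec}, and the remaining statements in \S\ref{sec:fermat}.

\subsection*{Notation}
Averages over finite sets are denoted by $\E$, and $e_p(x)=e^{2\pi ix/p}$. Implied constants may depend on the system. The ring of $p$-adic integers is $\Z_p$, and $\Z_{(p)}=\Z_p\cap\Q$. If $L$ is a rational affine subspace, $L(\Z_p)$ is its set of $\Z_p$-points, equipped with the translation-invariant probability measure. A given rational affine surjection $L\to L'$ induces a measure-preserving map $L(\Z_p)\to L'(\Z_p)$ for all large $p$.

\section{Counting solutions}\label{sec:count}
From here to the end of \S\ref{sec:nec} we fix a system \eqref{general} of complexity at most $s$. Let $\cO$ be the $\Q$-algebra of functions on its complex solution set generated by the coordinates. A non-constant polynomial takes every complex value, so the solution set projects onto the $t$-space and onto each $\bx_j$-space. Hence the polynomial rings $\Q[t]$ and $\Q[\bx_j]$ are subalgebras of $\cO$.

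\begin{lem}\label{lem:relations}
A tuple $(R_i)$ is a relation if and only if there are rational polynomials $\overline R_j$ such that
\[ \sum_{i\in B_j}R_i(x_i)=\overline R_j(P_j(\bx_j))\quad\text{for all $j$,}\qquad \sum_j\overline R_j(Q_j(t))=0 \]
identically. In that case $\deg\overline R_j\le s$ and $\deg R_i\le D_0$, and the relation holds for all solutions in $\fp$ once $p$ is large.
\end{lem}
\begin{proof}
The identities clearly give a relation. Conversely, let $(R_i)$ be a relation. Moving $\bx_j$ within a fibre of $P_j$ takes solutions to solutions, so $\sum_{i\in B_j}R_i(x_i)$ is constant on every complex fibre. Choose a rational line on which $P_j$ is non-constant, and average this sum over the roots of $P_j=u$ on that line, counted with multiplicity. The average is a polynomial $\overline R_j(u)\in\Q[u]$, and both identities follow.

The functions $f_j=e_p(\overline R_j)$ satisfy $\prod_jf_j(Q_j(t))=1$. If $d=\deg\overline R_j>s$, then differencing $d$ times gives $\|f_j\|_{U^{s+1}}\le\|f_j\|_{U^d}\le(d/p)^{1/2^d}$, contrary to the assumption on complexity. The other claims are now immediate.
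\end{proof}

\subsection*{Means}
A \emph{mean} on a commutative $\Q$-algebra $\cA$ is a linear map $\lambda:\cA\to\Q$ with $\lambda(1)=1$. No positivity is required. For $\Phi_1,\dots,\Phi_l\in\cA$ define the affine subspace
\[ L_D(\Phi_1,\dots,\Phi_l)=\Big\{\big(\lambda(\Phi_j),\lambda(\Phi_j^2),\dots,\lambda(\Phi_j^D)\big)_{j=1}^l:\lambda\text{ a mean}\Big\}\subset(\Q^D)^l.\]
Means extend from subalgebras, so this space may be computed in any subalgebra containing the $\Phi_j$. Omitting some of the $\Phi_j$ corresponds to a surjective coordinate projection.

The linear dependencies in $\cO$ between $1$ and the powers $x_i^k$ are exactly the relations. Therefore
\begin{equation}\label{SD}
L_D(x_1,\dots,x_N)=S\times(\Q^{D-D_0})^N\qquad(D\ge D_0),
\end{equation}
where the second factor consists of the coordinates $y_{i,k}$ with $k>D_0$. Also $L_D(x_i)=\Q^D$, so each $y_i$ is uniformly distributed when $(y_1,\dots,y_N)$ ranges over $S(\Z_p)$.

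\subsection*{The two counting operators}
Put $C=\max_j\deg P_j$. For $f:\fp\to[0,1]$ let
\[ f_{(j)}(u)=p^{1-|B_j|}\sum_{P_j(\bx_j)=u}\ \prod_{i\in B_j}f(x_i),\qquad T(f)=\E_t\prod_{j=1}^nf_{(j)}(Q_j(t)).\]
The Schwartz--Zippel lemma gives $0\le f_{(j)}\le C$, and $p^{N+m-n}T(1_E)$ is the number of solutions with all $x_i\in E$. For measurable $f:\Z_p^{D_0}\to[0,1]$ let
\[ T^\sharp(f)=\int_{S(\Z_p)}\prod_{i=1}^Nf(y_i).\]

\begin{lem}\label{lem:trivial}
There are $o(p^{N+m-n})$ trivial solutions.
\end{lem}
\begin{proof}
There are $p$ choices for the common value of the $x_i$ and then $O(p^{m-1})$ for $t$. This suffices if $N>n$. If $N=n$, choose independent random signs $\sigma(x)$, $x\in\fp$. Put $h_j(u)=\sum_{P_j(x)=u}\sigma(x)$ for $j=1,2$, and $h_j=1_{(j)}$ for $j>2$. The expected value of $p^m\E_t\prod_jh_j(Q_j(t))$ is the number of solutions with $x_1=x_2$. The values of $h_1$ are independent and bounded, with mean zero, so $\|h_1\|_{U^{s+1}}^{2^{s+1}}$ has expected value $O(1/p)$. By finite complexity the number in question is $o(p^m)$.
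\end{proof}

\section{Nilsystems and barycentres}\label{sec:nil}
In \S\S\ref{sec:nil}--\ref{sec:counting} we work with a non-principal ultrafilter on the primes. The symbol $\lim$ and the words \emph{most $p$} refer to it. Objects may depend on $p$ unless they are called \emph{fixed}, and we identify two objects that agree for most $p$. Let $\cZ$ be the $\Q$-algebra of rationals $a=a(p)$ such that $qa\in\Z$ for some fixed $q\in\N$, and let $\cR=\cZ[1/p]$. A polynomial over one of these rings has fixed degree.

\subsection*{Nilmanifolds}
Let $\fg$ be a fixed finite-dimensional nilpotent Lie algebra over $\Q$. We take coordinates in a fixed basis adapted to its lower central series. For a commutative $\Q$-algebra $K$, possibly without unit, $G(K)$ denotes $\fg\otimes K$ with the Baker--Campbell--Hausdorff product. Thus the identity element is $0$. A subalgebra $\fh\subset\fg$ gives subgroups $H(K)$ in the same way.

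By a \emph{nilmanifold} we mean a fixed space $X=G(\R)/\Gamma$, where $\Gamma\subset G(\Q)$ is a lattice in $G(\R)$. We use the following standard facts from Mal'cev's theory \cite[Chapter II]{Rag}, \cite[Appendix A]{GT}. Every quotient of a connected, simply connected nilpotent Lie group by a lattice has this form. We have $q\Z^{\dim\fg}\subset\Gamma\subset q^{-1}\Z^{\dim\fg}$ for some fixed $q$. The points with a given denominator lie in finitely many cosets $\Gamma\gamma$. Finally, if $\fh\subset\fg$ and $\gamma\in G(\Q)$, then $H(\R)\cap\gamma^{-1}\Gamma\gamma$ is a lattice in $H(\R)$.

Let $\Gamma[1/p]$ be the set of $h\in G(\Q)$ with $h^{p^k}\in\Gamma$ for some $k\ge0$, and let $\Gamma_{(p)}$ be the set of $h$ with $h^a\in\Gamma$ for some $a$ coprime to $p$. These are isolators in a nilpotent group, and so are subgroups \cite{Hall}. For large $p$, the group $\Gamma_{(p)}$ consists of the points with coordinates in $\Z_{(p)}$. Writing $1=\alpha a+\beta p^k$ shows that $\Gamma[1/p]\cap\Gamma_{(p)}=\Gamma$. It also shows that any $h$ with $h^{ap^k}\in\Gamma$ factors as
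\begin{equation}\label{factor}
h=h^{\alpha a}\,h^{\beta p^k}\in\Gamma[1/p]\,\Gamma_{(p)}.
\end{equation}
We may therefore define
\[ \iota:G(\Q)\to X,\qquad \iota(h_1h_2)=h_1\Gamma\quad\text{for }h_1\in\Gamma[1/p],\ h_2\in\Gamma_{(p)}.\]
When $X=\R/\Z$ this is the $p$-adic fractional part. The map $\iota$ is invariant under right multiplication by $\Gamma_{(p)}$, and it respects products of nilmanifolds.

If $g\in G(\cR[t_1,\dots,t_m])$, then $g(t)^{-1}g(t+w)$ is a polynomial over $\cR$ that vanishes at $w=0$. So for $t\in\Z_{(p)}^m$ the point $\iota(g(t))$ depends only on $t$ modulo a power of $p$. We regard $\iota\circ g$ as a locally constant map on $\Z_p^m$.

\begin{defn}
A \emph{nilsystem} is a map $\Psi:\fp\to X$ for which there is $g\in G(\cR[u])$ such that, for most $p$,
\[ \Psi(u\bmod p)=\iota(g(u))\qquad\text{for all }u\in\Z_{(p)}.\]
We say that $g$ \emph{represents} $\Psi$. For uniformly bounded $f:\fp\to\mathbb{C}$ put
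\[ \|f\|_{\nil}=\sup\big|\lim\E_xf(x)\theta(\Psi(x))\big|,\]
the supremum being over all nilsystems $\Psi:\fp\to X$ and all fixed continuous $\theta:X\to\mathbb{C}$ with $|\theta|\le1$.
\end{defn}

If $\Psi$ and $\Psi'$ are nilsystems, then so is $(\Psi,\Psi')$.

We need the inverse theorem of Green, Tao and Ziegler \cite{GTZ} in its periodic form \cite[Theorem 1.4]{Man}, \cite[Theorem 1.7]{CS}. It states that if $|f|\le1$ and $\|f\|_{U^{s+1}}\ge\delta$, then $|\E_xf(x)\theta(g(x)\Gamma)|\gg_{s,\delta}1$. Here the nilmanifold comes from a finite list depending on $s$ and $\delta$, the function $\theta$ is bounded by $1$ and is $O_{s,\delta}(1)$-Lipschitz, and $g\in G(\R[u])$ has degree $O_{s,\delta}(1)$ and satisfies $g(u+p)\Gamma=g(u)\Gamma$ for $u\in\Z$.

\begin{lem}\label{lem:control}
\begin{enumerate}[(i)]
\item For each $\delta>0$ there is $\eps>0$ such that $|f|\le1$ and $\|f\|_{\nil}\le\eps$ imply $\lim\|f\|_{U^{s+1}}\le\delta$.
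\item Let $P\in\Q[x_1,\dots,x_l]$ be fixed, let $\Psi,\theta$ be as in the definition, and let $|f_i|\le1$. Then
\[ \Big|\lim\E_{\bx\in\fp^l}\,\theta(\Psi(P(\bx)))\prod_if_i(x_i)\Big|\le\min_i\|f_i\|_{\nil}.\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $\lim\|f\|_{U^{s+1}}>\delta$ and apply the inverse theorem. The nilmanifold is the same for most $p$. Write $g(0)=a\gamma$ with $a$ bounded and $\gamma\in\Gamma$. Replacing $g$ by $a^{-1}g\gamma^{-1}$ and $\theta$ by $\theta(a\,\cdot)$, we may assume that $g(0)=0$. By the Arzel\`a--Ascoli theorem we may replace $\theta$ by its uniform limit, which is fixed.

It remains to see that $u\mapsto g(u)\Gamma$ is a nilsystem. Since $g(pu)\in\Gamma$ for all $u\in\Z$, we have $g\in G(\cR[u])$. If $u$ is a multiple of a suitable fixed integer, then $g(u)\in\Gamma[1/p]$, and so $\iota(g(u))=g(u)\Gamma$. Both sides have period $p$, so they agree on $\Z$. As $\iota\circ g$ is locally constant and $\Z$ is $p$-adically dense in $\Z_{(p)}$, the claim follows.

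(ii) For each $p$ choose integers $x_2,\dots,x_l$ that maximise the modulus of the average over $x_1$. The map $u\mapsto\Psi(P(u,x_2,\dots,x_l))$ is a nilsystem, which gives the bound $\|f_1\|_{\nil}$. The other indices are treated alike.
\end{proof}

\subsection*{A normal form}
\begin{defn}
A pair $(K,\fm)$ is \emph{admissible} if $K\subset\cR$ is a $\Q$-subalgebra, each element of $K$ is bounded in absolute value independently of $p$, and $\fm$ is an ideal of $K$ with $K=\Q\oplus\fm$.
\end{defn}

A bounded element of $\cZ$ takes finitely many values, so it is a fixed rational. Hence for an admissible pair
\begin{equation}\label{mZ}
\fm\cap\cZ=\{0\}.
\end{equation}
This property will give equidistribution. Since $\fm$ is a $\Q$-algebra, the class of polynomials with coefficients in $\fm$ is closed under the group operations and under rational polynomial substitutions.

\begin{lem}\label{lem:normal}
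Every nilsystem is represented by an element of $G(\fm[u])$, for some admissible pair $(K,\fm)$.
\end{lem}
\begin{proof}
Let $g$ represent $\Psi$. So does $g\gamma$ for any $\gamma\in G(\cZ[u])$, because $\gamma$ maps $\Z_{(p)}$ into $\Gamma_{(p)}$ for most $p$. Right multiplication by a polynomial supported on the basis vectors of one layer of the lower central series acts on that layer by addition, and does not change the earlier layers. Treating the layers in order, and using polynomials with integer coefficients, we may thus assume that all coefficients $c_1,\dots,c_l$ of $g$ lie in $[0,1)$.

Let $K=\Q[c_1,\dots,c_l]\subset\cR$. Its elements are bounded. The ideal of fixed rational polynomials vanishing at $(c_1,\dots,c_l)$ is finitely generated, so there is a prime $p_0$ such that all of them vanish at $(c_1(p_0),\dots,c_l(p_0))\in\Q^l$. Thus $c_i\mapsto c_i(p_0)$ defines a $\Q$-algebra homomorphism $\phi:K\to\Q$. Put $\fm=\ker\phi$. The polynomial $g\,\phi(g)^{-1}$ represents $\Psi$, and it is killed by $\phi$.
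\end{proof}

The \emph{hull} of $g\in G(\fm[t_1,\dots,t_m])$ is the smallest fixed subalgebra $\fh\subset\fg$ such that $g(0)^{-1}g\in H(K[t])$. The next lemma is the basic case of the counting lemma, and is proved with it in \S\ref{sec:counting}.

\begin{lem}\label{lem:equi}
Let $(K,\fm)$ be admissible and let $\theta$ be a fixed continuous function on $X$. For $g\in G(\fm[t_1,\dots,t_m])$, the number
\[ \lim\int_{\Z_p^m}\theta(\iota(g(t)))\,dt\]
is determined by $g(0)$ and the hull of $g$. In particular it does not otherwise depend on $m$.
\end{lem}

\subsection*{Barycentres}
\begin{lem}\label{lem:bary}
Let $K$ be a commutative $\Q$-algebra, let $\cA$ be a commutative $K$-algebra, and let $\lambda:\cA\to K$ be $K$-linear with $\lambda(1)=1$. For each $g\in G(\cA)$ there is exactly one $b\in G(K)$ such that
\[ \lambda(b^{-1}g)=0,\]
where $\lambda$ is applied to each coordinate.
\end{lem}
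\begin{proof}
Let $\mathfrak z$ be the centre of $\fg$. By induction on dimension, the equation modulo $\mathfrak z$ has a solution $b$, unique modulo $\mathfrak z\otimes K$. For such $b$ we have $\lambda(b^{-1}g)\in\mathfrak z\otimes K$, and adding $z\in\mathfrak z\otimes K$ to $b$ subtracts $z$ from this value.
\end{proof}

We call $b$ the \emph{$\lambda$-barycentre} of $g$. Its important property is that, for $a\in G(K)$ and $\fh\subset\fg$,
\begin{equation}\label{coset}
g\in aH(\cA)\quad\Longrightarrow\quad b\in aH(K).
\end{equation}
Indeed, if $b'$ is the barycentre of $a^{-1}g$ computed in $H$, then $ab'$ solves the equation that defines $b$.

\section{Proof of sufficiency}\label{sec:main}
We can now state the three main lemmas.

\begin{lem}[Regularity lemma]\label{lem:reg}
Let $l$, $C_1,\dots,C_l$ and $\eps>0$ be fixed, and let $f_i:\fp\to[0,C_i]$ for $i\le l$. There are a nilsystem $\Psi:\fp\to X$ and fixed continuous $F_i:X\to[0,C_i]$ with $\|f_i-F_i\circ\Psi\|_{\nil}\le\eps$ for all $i$.
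\end{lem}

\begin{lem}[Counting lemma]\label{lem:counting}
Let $\Psi:\fp\to X$ be a nilsystem. For every sufficiently large fixed $D$ there is a locally constant map $\Psi^\sharp:\Z_p^D\to X$ with the following property. For all fixed rational polynomials $\Phi_1,\dots,\Phi_l$ in any number of variables $t$, and all fixed continuous $\theta$ on $X^l$,
\[ \lim\E_t\,\theta\big((\Psi(\Phi_j(t)))_{j}\big)=\lim\int_{L_D(\Phi_1,\dots,\Phi_l)(\Z_p)}\theta\big((\Psi^\sharp(y_j))_{j}\big).\]
\end{lem}

\begin{lem}[Ramsey lemma]\label{lem:ramsey}
Let $S\subset(\Q^D)^N$ be an affine subspace.
\begin{enumerate}[(i)]
\item Suppose that $S$ satisfies the vector columns condition. For each $r$ there is $\rho(r)>0$ such that, for large $p$ and any measurable $r$-colouring of $\Z_p^D$, the monochromatic points of $S(\Z_p)$ have measure at least $\rho(r)$.
\item Suppose that $S$ contains all constant tuples. For each $\delta>0$ there is $\rho'(\delta)>0$ such that, for large $p$ and any $E\subset\Z_p^D$ of measure at least $\delta$, the set $S(\Z_p)\cap E^N$ has measure at least $\rho'(\delta)$.
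\end{enumerate}
\end{lem}

The first two lemmas together carry a counterexample from $\fp$ to the linearisation.

\begin{prop}\label{prop:transfer}
Let $r$ and $\eta>0$ be fixed, and let $f_1,\dots,f_r:\fp\to[0,1]$ satisfy $\lim T(f_c)=0$ for all $c$. Then there are locally constant $f_c^\sharp:\Z_p^{D_0}\to[0,1]$ such that
\begin{enumerate}[(i)]
\item $\lim T^\sharp(f_c^\sharp)\le(2n+1)\eta$ for all $c$;
\item $\lim\int f_c^\sharp\ge\lim\E f_c-\eta$ for all $c$;
\item if $\sum_cf_c=1$, then $\lim\int|1-\sum_cf_c^\sharp|\le\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\eps$ be small in terms of $r$, $\eta$ and the system. Apply Lemma \ref{lem:reg} to all the functions $f_c$ and $(f_c)_{(j)}$. This gives a nilsystem $\Psi$ and functions $F_c:X\to[0,1]$ and $F_{c,j}:X\to[0,C]$. Take $D\ge D_0$ and $\Psi^\sharp$ from Lemma \ref{lem:counting}, and let $f_c^\sharp$ be the average of $F_c\circ\Psi^\sharp$ over the last $D-D_0$ coordinates.

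The counting lemma for the single polynomial $\Phi(t)=t$ shows that $\Psi$ and $\Psi^\sharp$ have the same limiting distribution. This gives (ii). For (iii), put $W=1-\sum_cF_c$, so that $\|W\circ\Psi\|_{\nil}\le r\eps$. Testing against $W/(|W|+\eps)$ yields $\lim\E|W\circ\Psi|\le(r+1)\eps$. The same bound holds for $\Psi^\sharp$, and averaging does not increase the $L^1$ norm.

To prove (i), fix $c$ and drop it from the notation, so that we have functions $f,F$ and $f_{(j)},F_j$. Replace the $f_{(j)}$ by the $F_j\circ\Psi$ one at a time. By Lemma \ref{lem:control}(i), finite complexity and $\lim T(f)=0$, we get
\begin{equation}\label{small}
\lim\E_t\prod_jF_j(\Psi(Q_j(t)))\le\tfrac12\eta^{n+1}
\end{equation}
if $\eps$ is small enough.

Choose continuous $\theta_j:X\to[0,1]$ equal to $1$ where $F_j\le\eta$ and to $0$ where $F_j\ge2\eta$. By Lemma \ref{lem:control}(ii) and the definition of $f_{(j)}$,
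\begin{equation}\label{bad}
\begin{split}
\lim\E_{\bx_j}\theta_j(\Psi(P_j(\bx_j)))\prod_{i\in B_j}F(\Psi(x_i))
&\le\lim\E_u\theta_j(\Psi(u))f_{(j)}(u)+|B_j|\eps\\
&\le2\eta+(|B_j|+1)\eps.
\end{split}
\end{equation}
For all points $\zeta_i,\xi_j\in X$ we have
\begin{equation}\label{pointwise}
\prod_{i=1}^NF(\zeta_i)\le\eta^{-n}\prod_{j=1}^nF_j(\xi_j)+\sum_{j=1}^n\theta_j(\xi_j)\prod_{i\in B_j}F(\zeta_i),
\end{equation}
since either every $F_j(\xi_j)$ exceeds $\eta$ or some $\theta_j(\xi_j)$ equals $1$.

Form the space $L=L_D(x_1,\dots,x_N,P_1,\dots,P_n)$ in the algebra $\cO$, and write its points as $(y_1,\dots,y_N,w_1,\dots,w_n)$. Put $\zeta_i=\Psi^\sharp(y_i)$ and $\xi_j=\Psi^\sharp(w_j)$ in \eqref{pointwise}, and integrate over $L(\Z_p)$. By \eqref{SD}, the left side gives $T^\sharp(f^\sharp)$.

Since $P_j=Q_j$ in $\cO$, the tuple $(w_j)_j$ is uniformly distributed on $L_D(Q_1,\dots,Q_n)(\Z_p)$, and this space may be computed in $\Q[t]$. Likewise $((y_i)_{i\in B_j},w_j)$ is uniformly distributed on $L_D(\bx_j,P_j)(\Z_p)$, which may be computed in $\Q[\bx_j]$. The counting lemma therefore turns the integrals on the right into the averages \eqref{small} and \eqref{bad}. We conclude that
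\[ \lim T^\sharp(f^\sharp)\le\tfrac12\eta+2n\eta+(N+n)\eps\le(2n+1)\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) in Theorem \ref{thm:main}]
Suppose that (iv) holds and that (iii) fails for some $r$. Then there are $r$-colourings of $\fp$, for infinitely many $p$, with $o(p^{N+m-n})$ monochromatic solutions. Choose the ultrafilter to contain this set of primes, and apply Proposition \ref{prop:transfer} to the indicator functions of the colour classes.

Colour $y\in\Z_p^{D_0}$ by the least $c$ that maximises $f_c^\sharp(y)$. The maximum is at least $1/(2r)$ outside a set of limiting measure at most $2\eta$. So Lemma \ref{lem:ramsey}(i) gives
\[ r(2n+1)\eta\ge\sum_c\lim T^\sharp(f_c^\sharp)\ge(2r)^{-N}(\rho(r)-2N\eta),\]
which is false for small $\eta$. The second implication follows from Lemma \ref{lem:trivial}, and the third is obvious.
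\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:density}]
The hypothesis implies that $S$ contains all constant tuples. If the conclusion fails for some $\delta$, we obtain as above $f=1_E$ with $\lim\E f\ge\delta$ and $\lim T(f)=0$. Apply Proposition \ref{prop:transfer} with $\eta\le\delta/4$. For most $p$ the set where $f^\sharp\ge\delta/4$ has measure at least $\delta/4$. Hence $(2n+1)\eta\ge(\delta/4)^N\rho'(\delta/4)$, which is false for small $\eta$.
\end{proof}

\section{Regularity lemma}\label{sec:reg}
This is the usual energy argument.

\begin{proof}[Proof of Lemma \ref{lem:reg}]
A nilsystem $\Psi:\fp\to X$ defines measures $\mu$ and $\nu_i$ on $X$ by
\[ \int\theta\,d\mu=\lim\E_x\theta(\Psi(x)),\qquad\int\theta\,d\nu_i=\lim\E_xf_i(x)\theta(\Psi(x)).\]
We have $0\le\nu_i\le C_i\mu$, so $\nu_i$ has a density $F_i^\Psi:X\to[0,C_i]$. Call $\sum_i\|F_i^\Psi\|_{L^2(\mu)}^2$ the energy of $\Psi$. The energy is bounded, so we can choose $\Psi$ with energy within $\eps^2/4$ of the supremum. Choose continuous $F_i:X\to[0,C_i]$ within $\eps/2$ of $F_i^\Psi$ in $L^2(\mu)$.

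Let $\Psi':\fp\to X'$ be any nilsystem, and let $\mu'$ be the measure on $X\times X'$ defined by $(\Psi,\Psi')$. The function $F_i^\Psi$ is the conditional expectation of $F_i^{(\Psi,\Psi')}$ given the first coordinate. By Pythagoras's theorem and the choice of $\Psi$, these two functions are within $\eps/2$ of each other in $L^2(\mu')$. So for continuous $\theta$ on $X'$ with $|\theta|\le1$,
\[ \big|\lim\E_x(f_i-F_i\circ\Psi)(x)\,\theta(\Psi'(x))\big|=\Big|\int\big(F_i^{(\Psi,\Psi')}-F_i\big)\theta\,d\mu'\Big|\le\eps.\qedhere\]
\end{proof}

\section{Counting lemma}\label{sec:counting}
We use the following consequence of the quantitative Leibman theorem of Green and Tao. It is obtained from \cite[Theorem 8.6]{GT}, in the case of equal side lengths, by letting the side length tend to infinity.

\begin{thm}[Green--Tao]\label{thm:GT}
Let $H(\R)/\Delta$ be a nilmanifold, let $\theta$ be a continuous function on it, and let $m,d\in\N$ and $\delta>0$. There is a finite set of non-zero Lie algebra homomorphisms $\chi:\fh\to\Q$ with the following property. If $h\in H(\R[t_1,\dots,t_m])$ has degree at most $d$, if $h(0)=0$, and if
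\[ \limsup_{M\to\infty}\Big|\E_{t\in\{1,\dots,M\}^m}\theta(h(t)\Delta)-\int_{H(\R)/\Delta}\theta\Big|>\delta,\]
then $\chi\circ h$ is integer-valued on $\Z^m$ for some $\chi$ in the set.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:equi}]
Put $a=g(0)$ and $h=a^{-1}g$, and let $\fh$ be the hull of $g$. Since $a\in G(\cR)$, the second factor of $a$ in \eqref{factor} has a fixed denominator. That factor therefore lies in $\Gamma\gamma$ for most $p$, with $\gamma\in G(\Q)$ fixed. Thus $a\gamma^{-1}\in\Gamma[1/p]$. Also $a$ is bounded, so it has a limit $a_\infty\in G(\R)$. Both $\gamma$ and $a_\infty$ have been chosen in terms of $a$ alone.

As $h(0)=0$, there is a fixed $q\in\N$ such that $\gamma h(qt)\gamma^{-1}\in\Gamma[1/p]$ for all $t\in\Z^m$. As $\gamma\in\Gamma_{(p)}$ for most $p$, it follows that
\[ \iota(g(qt))=a\,h(qt)\,\gamma^{-1}\Gamma\qquad(t\in\Z^m).\]
For most $p$ the integer $q$ is a unit in $\Z_p$, and so
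\[ \int_{\Z_p^m}\theta(\iota(g(t)))\,dt=\lim_{M\to\infty}\E_{t\in\{1,\dots,M\}^m}\theta\big(a\,h(qt)\,\gamma^{-1}\Gamma\big).\]
By uniform continuity we may replace $a$ by $a_\infty$ here without changing the limit in $p$.

Put $\Delta=H(\R)\cap\gamma^{-1}\Gamma\gamma$. Then $\theta'(v\Delta)=\theta(a_\infty v\gamma^{-1}\Gamma)$ is a well-defined fixed continuous function on $H(\R)/\Delta$. We claim that the limit in the lemma is the Haar integral of $\theta'$, which depends only on $a$ and $\fh$.

If not, Theorem \ref{thm:GT} gives a fixed non-zero homomorphism $\chi:\fh\to\Q$ such that $\chi(h(qt))$ is integer-valued for most $p$. The coefficients of $\chi\circ h$ then lie in $\cZ$. They also lie in $\fm$, so they vanish by \eqref{mZ}. Hence the hull of $g$ is contained in the proper subalgebra $\ker\chi$ of $\fh$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:counting}]
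By Lemma \ref{lem:normal}, $\Psi$ is represented by some $g\in G(\fm[u])$ with $(K,\fm)$ admissible. Let $D$ be at least the product of $\deg g$ and the nilpotency class of $\fg$, and let $y=(y_1,\dots,y_D)$ be indeterminates. Apply Lemma \ref{lem:bary} over the ring $K[y]$, to the $K[y]$-linear map $K[y][u]\to K[y]$ which sends $1$ to $1$, $u^k$ to $y_k$ for $1\le k\le D$, and higher powers to $0$. Let $g^\sharp\in G(K[y])$ be the barycentre of $g$. Modulo $\fm$ we have $g=0$, so $g^\sharp\in G(\fm[y])$ by uniqueness. We define
\[ \Psi^\sharp=\iota\circ g^\sharp.\]

By the Baker--Campbell--Hausdorff formula, $g^\sharp(y)^{-1}g(u)$ has degree at most $D$ in $u$. Thus
\[ g^\sharp(y)^{-1}g(u)=\sum_{k=0}^Dc_k(y)u^k,\qquad\text{where }c_0(y)+\sum_{k=1}^Dc_k(y)y_k=0.\]
Let $\Phi\in\Q[t]$, and let $\lambda$ be a fixed mean on $\Q[t]$, extended $K$-linearly to $K[t]$. Substituting $u=\Phi$ and $y_k=\lambda(\Phi^k)$, and then applying $\lambda$, we find that
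\begin{equation}\label{subst}
g^\sharp(\lambda(\Phi),\dots,\lambda(\Phi^D))\text{ is the $\lambda$-barycentre of }g\circ\Phi.
\end{equation}

Now take $\Phi_1,\dots,\Phi_l$ as in the lemma. Parametrise $L_D(\Phi_1,\dots,\Phi_l)$ by a fixed affine bijection $z\mapsto(y_j(z))_j$ from some $\Q^{m'}$, in such a way that $z=0$ corresponds to the mean given by evaluation at $t=0$. Consider
\[ \bg(t)=\big(g(\Phi_j(t))\big)_j\in G^l(\fm[t]),\qquad\bg^\sharp(z)=\big(g^\sharp(y_j(z))\big)_j\in G^l(\fm[z]).\]
The two sides of the required identity are the limiting integrals of $\theta\circ\iota\circ\bg$ and $\theta\circ\iota\circ\bg^\sharp$. By Lemma \ref{lem:equi} it suffices to show that $\bg$ and $\bg^\sharp$ have the same value at $0$ and the same hull.

By \eqref{subst}, the values of $\bg^\sharp$ at fixed rational points are exactly the barycentres of $\bg$ with respect to fixed means. The barycentre with respect to evaluation at a point $t$ is $\bg(t)$. So $\bg^\sharp(0)=\bg(0)$, and every value of $\bg$ at a fixed rational point is such a value of $\bg^\sharp$. A polynomial over $K$ has its coefficients in $\fh\otimes K$ if and only if its values at all fixed rational points lie there. Hence the hull of $\bg$ is contained in that of $\bg^\sharp$. Conversely, if $\fh$ is the hull of $\bg$, then by \eqref{coset} all barycentres of $\bg$ lie in $\bg(0)H(K)$. So the hull of $\bg^\sharp$ is contained in $\fh$.
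\end{proof}

\section{Ramsey lemma}\label{sec:ramsey}
Call a matrix \emph{echelon} if it is in reduced row echelon form and has no zero row. We allow matrices with no rows. If we write the $i$th components of the list in (C2) as the columns of a matrix $Y_i$, then (C2) says that
\begin{equation}\label{echelon}
Y_i=\Theta U_i\qquad(i=1,\dots,N),
\end{equation}
where $\Theta\in\mathrm{GL}_D(\Q)$ does not depend on $i$ and each $U_i$ is echelon with $D$ rows.

\begin{lem}\label{lem:canon}
Let $\Lambda\subset\Q$ be finite, and let $M\ge0$ and $r\ge1$. There are $L\ge0$ and a finite set $\cK$ of rational $M\times L$ matrices of rank $M$ with the following property. For any $r$-colouring of the rational matrices with $L$ columns there is $Z\in\cK$ such that, as $U$ ranges over the echelon matrices with $M$ columns and entries in $\Lambda$, the colour of $UZ$ depends only on the set of pivot columns of $U$.
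\end{lem}
\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. Let $L'$ and $\cK'$ work for $M-1$ and $r^2$ colours, and put $L=L'+1$. For a matrix $Y$ with $L'$ columns and $\psi\in\Q^{L'}$, write $Y_\psi=(Y\mid Y\psi)$.

Let $\mathcal Y$ be the finite set of products $U'Z'$, where $Z'\in\cK'$ and $U'$ is echelon with entries in $\Lambda$. Each $Y\in\mathcal Y$ has independent rows. So there is a finite set $\Xi\subset\Q^{L'}$, containing $0$, in which $Y\psi=c$ can be solved for every $Y\in\mathcal Y$ and every column $c$ of the right length with entries in $\Lambda$.

Given a colouring, assign to $\psi\in\Q^{L'}$ the tuple of colours of the matrices $Y_\psi$, $Y\in\mathcal Y$. By Gallai's theorem \cite{GRS} this tuple is constant on some set $\psi_0+d\,\Xi$ with $d\in\N$, and $(\psi_0,d)$ can be taken from a finite set independent of the colouring. Write $Y^+$ for the matrix $Y_{\psi_0}$ with the row $(0,\dots,0,d)$ appended. Assign to each matrix $Y$ with $L'$ columns the pair of colours of $Y_{\psi_0}$ and $Y^+$. Let $Z'\in\cK'$ be given by the inductive hypothesis for this colouring, and put $Z=(Z')^+$. This matrix has rank $M$, and there are finitely many possibilities for it.

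Suppose that the last column of $U$ is not a pivot column, so that $U=(U'\mid c)$ with $U'$ echelon. Put $Y=U'Z'$ and choose $\psi\in\Xi$ with $Y\psi=c$. Then $UZ=Y_{\psi_0+d\psi}$, which has the colour of $Y_{\psi_0}$. If instead the last column is a pivot column, then $U=U'\oplus(1)$ and $UZ=(U'Z')^+$. In each case the colour is determined by the pivots of $U'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ramsey}]
(i) Let $(y^0,\dots,y^0)\in S$. Appending elements to the list in (C2) does not affect that condition, so we may assume that the list spans $S_0$. Let $M$ be its length and use the notation \eqref{echelon}. For large $p$ the map
\begin{equation}\label{param}
z\mapsto(y^0+\Theta U_iz)_{i=1}^N
\end{equation}
from $\Z_p^M$ to $S(\Z_p)$ preserves measure.

By Ramsey's theorem there is $M'$ such that every $r$-colouring of the $D$-element subsets of $\{1,\dots,M'\}$ has a homogeneous set of size $M$. Apply Lemma \ref{lem:canon} with $M'$, and with $\Lambda$ consisting of $0$ and the entries of the $U_i$. Keep only the rows of $Z$ indexed by a homogeneous set. This shows that there is a finite set $\cK$ of $M\times L$ matrices of rank $M$ such that, in any $r$-colouring, $U_1Z,\dots,U_NZ$ have the same colour for some $Z\in\cK$.

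For $w\in\Z_p^L$, give each $D\times L$ matrix $Y$ over $\Z_{(p)}$ the colour of $y^0+\Theta Yw$, and colour the other matrices arbitrarily. We find that, for large $p$ and every $w$, there is $Z\in\cK$ such that \eqref{param} sends $Zw$ to a monochromatic point. Each map $w\mapsto Zw$ preserves measure, so we may take $\rho(r)=1/|\cK|$.

(ii) Here $S$ is a linear subspace. By the theorem of Furstenberg and Katznelson \cite{FK}, there is $L$ such that every subset of $\{1,\dots,L\}^N$ of density at least $\delta/2$ contains a configuration $a,a+de_1,\dots,a+de_N$ with $1\le d\le L$. Choose $y\in\Z_p^D$ and $(y_i)\in S(\Z_p)$ independently at random. The set of $a\in\{1,\dots,L\}^N$ with $y+\sum_ka_ky_k\in E$ has expected density at least $\delta$, so it contains such a configuration with probability at least $\delta/2$. For each $a$ and $d$, and $p>L$, the tuple $(y+\sum_ka_ky_k+dy_i)_{i}$ is uniformly distributed on $S(\Z_p)$. We may therefore take $\rho'(\delta)=\delta/(2L^{N+1})$.
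\end{proof}

\section{Proof of necessity}\label{sec:nec}
We first give a criterion for (C2) that allows real entries.

\begin{lem}\label{lem:descent}
Let $Y_1,\dots,Y_N$ be real $D\times M$ matrices whose $v$th columns form an element of $S_0\otimes\R$ for each $v$. Suppose that for every non-zero row vector $w\in\Q^D$, each $Y_i$ has a column not annihilated by $w$, and the first such column is the same vector for all $i$. Then (C2) holds.
\end{lem}
\begin{proof}
Choose an ordered $\Q$-basis for the span of all the entries, and replace each column by the list of its rational components in this basis. The new columns form elements of $S_0$. A rational $w$ annihilates a column if and only if it annihilates all its components, so the hypothesis is preserved. Thus we may assume that the $Y_i$ are rational. They have rank $D$.

Suppose that the bases selected from $Y_i$ and $Y_{i'}$ as in (C2) both begin with $b_1,\dots,b_{k-1}$, and that they continue with $b$ and $b'$ respectively. Choose a rational $w$ that annihilates $b_1,\dots,b_{k-1}$ but neither $b$ nor $b'$. Then $b$ and $b'$ are the first columns of $Y_i$ and $Y_{i'}$ not annihilated by $w$, so $b=b'$.
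\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(iv) in Theorem \ref{thm:main}]
Write $D=D_0$, and let $\Omega$ be the set of pairs $(p,x)$ with $x\in\fp$. By (i), for every finite colouring of $\Omega$ there are non-trivial solutions, with $p$ arbitrarily large, such that the pairs $(p,x_i)$ all have the same colour. These sets of solutions form a filter base. So there is an ultrafilter on the set of non-trivial solutions along which $p\to\infty$, and along which the $(p,x_i)$ have the same colour in every finite colouring. In this proof $\lim$ refers to that ultrafilter. For every map $f$ from $\Omega$ to a compact Hausdorff space,
\begin{equation}\label{type}
\lim f(p,x_i)\text{ does not depend on }i.
\end{equation}

\emph{Step 1: condition (C1).} A constant tuple in $S$ is the same as a linear functional on polynomials of degree at most $D$ that sends $1$ to $1$ and kills $\sum_iR_i$ for every relation. If there is none, then some relation with integer coefficients has $\sum_iR_i=c$, a non-zero constant. Choose $a=a(p)$ with $ac\equiv(p-1)/2\pmod p$. By \eqref{type} we have, in $\R/\Z$,
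\[ 0=\lim\sum_i\frac{aR_i(x_i)}p=\lim\sum_i\frac{aR_i(x_1)}p=\frac12,\]
which is absurd. So $S$ contains a tuple $(y^0,\dots,y^0)$.

\emph{Step 2: an infinitesimal point of $S_0$.} Choose $q\in\N$ so that the polynomials $\pi_k(u)=q(u^k-y^0_k)$, $1\le k\le D$, have integer coefficients. Put $\sigma_k=\lim\pi_k(x_i)/p\in\R/\Z$, which does not depend on $i$. Define $\eps(p,x)\in[-\frac12,\frac12)^D$ to have $k$th coordinate congruent to $\pi_k(x)/p-\sigma_k$ modulo $1$. Let ${}^*\R$ be the ultrapower of $\R$, and let $\eps_i\in{}^*\R^D$ be the class of $\eps(p,x_i)$. Its coordinates $\eps_{i,k}$ are infinitesimal.

Take a relation with integer coefficients, and let $c_{i,k}$ be the coefficient of $u^k$ in $R_i$, for $k\ge1$. Since $(y^0,\dots,y^0)\in S$, we have $\sum_{i,k}c_{i,k}\pi_k(x_i)=0$ in $\fp$. Hence $\sum c_{i,k}\sigma_k=0$ in $\R/\Z$, and $\sum c_{i,k}\eps_{i,k}$ is an infinitesimal integer, so it is zero. Thus $(\eps_1,\dots,\eps_N)$ satisfies the equations of $S_0$.

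Moreover $w\eps_i\ne0$ for each non-zero $w\in\Q^D$. To see this, take $w$ integral. The equation $w\eps(p,x)=0$ prescribes the value modulo $p$ of the non-constant polynomial $\sum_kw_k\pi_k(x)$, so for large $p$ it has at most $D$ solutions $x$. Give each of them a colour of its own, and use one more colour for the rest of $\fp$. A non-trivial monochromatic solution cannot involve any of them.

\emph{Step 3: scales and coefficients.} Two non-zero elements of ${}^*\R$ have the same \emph{scale} if their ratio is neither infinite nor infinitesimal. For $a\ne0$ let $k(a)=\lfloor\log_2|a|\rfloor$, and let $\widehat k(a)$ be its limit in the profinite completion $\widehat\Z$. Fix a set of representatives for $\widehat\Z/\Z$, and let $h(a)$ be the integer for which $\widehat k(a)+h(a)$ is one of them. Then
\[ e(a)=2^{k(a)+h(a)}\]
has the same scale as $a$, and depends only on that scale.

Let $b\R$ be the Bohr compactification of $\R$. Taking limits gives a homomorphism ${}^*\R\to b\R$. As $\R$ is a divisible subgroup of $b\R$, there is an abstract homomorphism $b\R\to\R$ which is the identity on $\R$. The composite $\tau:{}^*\R\to\R$ is $\Q$-linear, and on finite elements it is the standard part.

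\emph{Step 4: condition (C2).} Elements of different scales are linearly independent over $\Q$, so the numbers $w\eps_i$ have only finitely many scales. Let $e_1>\dots>e_M$ be the values of $e(w\eps_i)$, and let $Y_i$ be the real matrix with $v$th column $\tau(\eps_i/e_v)$. By Step 2, the $v$th columns form an element of $S_0\otimes\R$.

Fix $w\ne0$. The number $\tau(w\eps_i/e_v)$ is zero if $e_v>e(w\eps_i)$, and non-zero if $e_v=e(w\eps_i)$. So the first column of $Y_i$ not annihilated by $w$ is $\tau(\eps_i/e(w\eps_i))$. By \eqref{type}, applied in $\widehat\Z$, the integer $h=h(w\eps_i)$ does not depend on $i$. Now apply \eqref{type} in $(b\R)^D$ to the map
\[ (p,x)\mapsto2^{-\lfloor\log_2|w\eps(p,x)|\rfloor-h}\,\eps(p,x),\]
defined arbitrarily where $w\eps(p,x)=0$. It shows that this column does not depend on $i$ either. Lemma \ref{lem:descent} completes the proof.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:density}]
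Take a relation with integer coefficients such that $R=\sum_iR_i\ne0$. By averaging over $a\in\fp$, for large $p$ there is $a$ such that $\|aR(x)/p\|_{\R/\Z}\ge\frac14$ for at least $p/4$ values of $x$. Among these there is a set $E$ of size at least $(4N)^{-N}p/4$ on which each $aR_i(x)/p$ stays in a half-open arc of length $1/(4N)$. If $x_1,\dots,x_N\in E$, then $\sum_iaR_i(x_i)/p$ is at distance less than $\frac14$ from $aR(x_1)/p$. So $\sum_iR_i(x_i)\ne0$ in $\fp$, and the $x_i$ do not belong to a solution.
\end{proof}

\section{Generalised Fermat systems and the corollaries}\label{sec:fermat}

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
Parametrise $\ker A$ bijectively by linear forms $Q_1,\dots,Q_n$ in $m=n-\rank A$ variables. As $A$ is non-degenerate, these are pairwise linearly independent. So \eqref{fermat} becomes the system $x_j^{d_j}=Q_j(t)$, which has complexity at most $n-2$. Put $D=(n-2)\max_jd_j$.

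By Lemma \ref{lem:relations}, the relations are the tuples $(\overline R_j(u^{d_j}))_j$ with $\sum_j\overline R_j(Q_j)=0$, and the $\overline R_j$ have degree at most $n-2$. This identity holds in each degree separately. Hence
\[ S=\big\{(y_{j,e}):(y_{j,kd_j})_{j=1}^n\in\ker A^{[k]}\text{ for }k=1,\dots,n-2\big\}.\]
The space $S$ is linear, so (C1) holds. By Theorem \ref{thm:main} it remains to show that (C2) is equivalent to the stated condition.

Suppose that (C2) holds, in the form \eqref{echelon}. Let $\kappa_e$ be the first non-zero entry in row $e$ of $\Theta$. It is also the first non-zero entry in row $e$ of every $Y_j$. For each $k$, form the matrix whose $j$th row is row $kd_j$ of $Y_j$ divided by $\kappa_{kd_j}$. Its columns lie in the kernel of $A^{[k]}\diag(\kappa_{kd_j})$, and the first non-zero entry of each row is $1$. This is the columns condition.

Conversely, suppose that the $\kappa_e$ exist. For each $k\le n-2$, the columns condition gives a list $\mathcal L_k$ of elements of $S$ supported on the coordinates $(j,kd_j)$, $1\le j\le n$, in which the first non-zero entry in coordinate $(j,kd_j)$ is $\kappa_{kd_j}$. Call the remaining coordinates $(j,e)$ \emph{free}. For each free coordinate, $S$ contains the vector $v_{j,e}$ with entry $\kappa_e$ there and zeros elsewhere.

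For $k=1,\dots,n-2$ in turn, list the vectors $v_{j,e}$ with $(k-1)d_j<e<kd_j$ in increasing order of $e$, and then list $\mathcal L_k$. Finish with the remaining $v_{j,e}$, again in increasing order of $e$. For every $j$, the basis selected from the $j$th components consists of the columns of $\diag(\kappa_1,\dots,\kappa_D)$, in order. So (C2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rado}]
Take a list of vectors in $\ker A$ that witnesses the columns condition. Their coordinatewise $k$th powers witness it for $A^{[k]}$. So we may take every $\kappa_e$ equal to $1$.
\end{proof}

\subsection*{The example \eqref{example}}
Here $(d_j)=(1,1,2,2,4)$, and $\ker A^{[k]}$ consists of the vectors $(f(0),f(1),f(2),f(3),c^{-k}f(4))$ with $f$ a polynomial of degree at most $k$. In a list witnessing the $k$th condition, the first non-zero vector corresponds to such a vector with $j$th entry in $\{0,\kappa_{kd_j}\}$ for every $j$.

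For $k=1$ the polynomial $f$ has at most one zero, so $f(0)=f(1)$ or $f(2)=f(3)$. Thus $f$ is constant, and the condition is $\kappa_1=\kappa_2=c\kappa_4$.

For $k=2$ we have $f(0)-3f(1)=f(3)-3f(2)$. The left side lies in $\kappa_2\{0,1,-2,-3\}$ and the right side in $\kappa_4\{0,1,-2,-3\}$, and they vanish only if $f=0$. So $c=\kappa_2/\kappa_4$ is a ratio of two elements of $\{1,-2,-3\}$, which gives the seven values listed in the introduction.

For each of these values a suitable quadratic $f$ exists. Put $\kappa_8=c^{-2}f(4)$ if this is non-zero, and $\kappa_8=1$ otherwise. Since $f$ has at most two zeros, a second quadratic supplies the required entries there. For $k=3$, take $\kappa_3=\kappa_6=c^3\kappa_{12}$ and a constant polynomial.

\begin{proof}[Proof of Corollary \ref{cor:decide}]
We first check that the vector columns condition is decidable. Condition (C1) is linear algebra. In \eqref{echelon} we may delete any column that is a pivot for no $U_i$, leaving at most $ND$ columns. A real solution of \eqref{echelon}, with columns in $S_0\otimes\R$, satisfies the hypothesis of Lemma \ref{lem:descent}. So (C2) is equivalent to an explicit first-order sentence over $\R$, and is decidable by Tarski's theorem.

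Given \eqref{separated}, let $\Sigma=\{u\in\Q^n:Au=b\}$. If $\Sigma$ is empty or $n=1$, the system is not partition regular. The same holds if some $u_j$ is constant on $\Sigma$: then $x_j$ has boundedly many possible values, and we give each a colour of its own.

Suppose next that, after relabelling, $u_2=\alpha u_1+\beta$ on $\Sigma$ with $\alpha\ne0$. Join distinct $x,x'\in\fp$ if $P_2(x')=\alpha P_1(x)+\beta$. This graph has bounded degree. Refining any given colouring by a proper colouring of it, we can force $x_1=x_2$ in all monochromatic solutions. If $P_2\ne\alpha P_1+\beta$ as polynomials, then $x_1$ has boundedly many possible values, and again the system is not partition regular. Otherwise it is partition regular if and only if the system obtained by deleting $x_2$ and projecting $\Sigma$ is, and we recurse.

In the remaining case $\Sigma$ is parametrised by affine forms with pairwise independent linear parts. We compute $S$ from Lemma \ref{lem:relations} and apply Theorem \ref{thm:main}.

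For the second assertion, constant solutions lie in every non-empty set. If some constant tuple is not a solution, then one of the equations is a relation with $\sum_jR_j\ne0$. The construction at the end of \S\ref{sec:nec}, which does not use finite complexity, then gives dense sets without solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prog}]
Apply Theorem \ref{thm:density} to the system $x_j=t_1+q_j(t_2)$. Differentiating in $t_1$ shows that if $(R_j)$ is a relation, then so is $(R_j')$. Hence there is a relation with $\sum_jR_j\ne0$ if and only if there is one with $\sum_jR_j=1$. If the $q_j$ have a common complex root, substituting it for $t_2$ shows that $\sum_jR_j=0$ for every relation.
\end{proof}

\end{document}
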